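\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A quadrature theorem for sawtooth regions with applications to multiple Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a real integrable function on the $d$-dimensional torus. We prove that $f$ lies almost everywhere between the lower and upper limits of any given subsequence of its spherical Fourier sums. Such a subsequence can therefore converge only to $f$, which answers a question of Konyagin. Integrability may be replaced by the existence of nontangential limits, and the result then holds also for harmonic functions on a ball of any dimension. This has consequences for universal expansions. The proofs rest on a construction of discrete measures that take the place of harmonic measure for a sawtooth region.
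\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 42B05, 42B08, 31B25, 33C55, 30K05.}
Let $f$ be an integrable function on $\mathbb{T}^{d}=(\mathbb{R}/2\pi\mathbb{Z})^{d}$, and let
\begin{equation*}
S_{n}f(x)=\sum_{\xi\in\mathbb{Z}^{d},\ |\xi|\leq n}\widehat{f}(\xi)e^{i\xi\cdot x}
\end{equation*}
be the spherical partial sums of its Fourier series. (Throughout, $n\geq 1$ need not be an integer.) Suppose that a subsequence of these sums converges on a set of positive measure. Must the limit be $f$?

When $d=1$ the answer is yes, because $S_{n}f\rightarrow f$ in measure by a theorem of Kolmogorov \cite{Kol}. This reasoning is not available when $d\geq 2$. Getsadze \cite{Get} showed that cubic partial sums may diverge in measure, and Konyagin \cite{K89} that all their subsequences may be unbounded almost everywhere. For summation over the dilates of a convex body, and over balls in particular, the moduli of a subsequence of the partial sums may even tend to infinity almost everywhere \cite{K23} (see also \cite{K25}). In spite of this, Konyagin \cite{K22} proved that the answer is affirmative for cubic sums and, more generally, for rectangular (Pringsheim) sums. He left the spherical case open. We settle it in a stronger form, which involves no convergence hypothesis.

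\begin{theorem}
\label{fourier}
Let $f\in L^{1}(\mathbb{T}^{d})$ be real-valued, and let $n_{k}\rightarrow\infty$. Then
\begin{equation*}
\liminf_{k\rightarrow\infty}S_{n_{k}}f(x)\leq f(x)\leq\limsup_{k\rightarrow\infty}S_{n_{k}}f(x)\qquad\text{for almost every }x\in\mathbb{T}^{d}.
\end{equation*}
In particular, $\lim_{k}S_{n_{k}}f=f$ almost everywhere on the set where this limit exists in $[-\infty,\infty]$.
\end{theorem}

For finite limits the last assertion extends to complex-valued $f$, by taking real and imaginary parts. It follows that no integrable function has a Fourier series which is universal for spherical summation, in the sense that every measurable function is the almost everywhere limit of a subsequence of its partial sums. (See \cite{GrK} for this circle of problems.) We also see that, if $f$ is real and $|S_{n_{k}}f|\rightarrow\infty$ almost everywhere, then almost everywhere these sums change sign infinitely often.

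The only use we make of integrability is to ensure that the Poisson integral of $f$ has nontangential limits. We now formulate the general result, so as to cover spherical harmonic expansions as well. Let $\Sigma$ be either $\mathbb{T}^{d}$ or the unit sphere $\mathbb{S}^{d}\subset\mathbb{R}^{d+1}$, where $d\geq 1$. We equip $\Sigma$ with geodesic distance and normalized surface measure $\sigma$, and write $\Vert\cdot\Vert$ for the supremum norm on $\Sigma$. On the torus, let $\mathcal{E}_{\lambda}$ be the space of real trigonometric polynomials whose frequencies satisfy $|\xi|=\lambda$. On the sphere, let it be the space of real spherical harmonics of degree $\lambda$. We put $\mathcal{P}_{n}=\bigoplus_{\lambda\leq n}\mathcal{E}_{\lambda}$, and denote by $\mathcal{H}$ the collection of all functions
\begin{equation*}
h(x,t)=\sum_{\lambda}H_{\lambda}(x)e^{-\lambda t}\qquad(x\in\Sigma,\ t>0),
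\end{equation*}
where $H_{\lambda}\in\mathcal{E}_{\lambda}$ and $\sum_{\lambda}\Vert H_{\lambda}\Vert e^{-\lambda t}<\infty$ for every $t>0$. The partial sums of $h$ are $S_{n}=\sum_{\lambda\leq n}H_{\lambda}$.

Thus, on the torus, $h$ is the Abel mean of a trigonometric series $\sum u_{\xi}e^{i\xi\cdot x}$ whose coefficients grow subexponentially. On the sphere, if we identify $(x,t)$ with $e^{-t}x$, then $h$ is an arbitrary harmonic function on the unit ball, and $S_{n}$ is a partial sum of its homogeneous polynomial expansion. In both cases we write $h^{\ast}(x)$ for the nontangential limit of $h$ at $x\in\Sigma$, when this exists and is finite.

\begin{theorem}
\label{main}
Let $h\in\mathcal{H}$ and $n_{k}\rightarrow\infty$. Then
\begin{equation*}
\liminf_{k\rightarrow\infty}S_{n_{k}}(x)\leq h^{\ast}(x)\leq\limsup_{k\rightarrow\infty}S_{n_{k}}(x)
\end{equation*}
at $\sigma$-almost every point $x$ where $h^{\ast}(x)$ exists. When $\Sigma=\mathbb{T}^{d}$ we may replace $S_{n_{k}}$ by $\sum_{\xi\in A_{k}}u_{\xi}e^{i\xi\cdot x}$, for any sets $A_{k}=-A_{k}\subset\mathbb{Z}^{d}$ which satisfy
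\begin{equation*}
\{\xi\in\mathbb{Z}^{d}:|\xi|\leq n_{k}\}\subset A_{k}\subset\{\xi\in\mathbb{Z}^{d}:|\xi|\leq\kappa n_{k}\}
\end{equation*}
with a fixed $\kappa\geq 1$.
\end{theorem}

The second assertion covers the dilates of any bounded symmetric neighbourhood of the origin, convex or not. It does not cover rectangles of unbounded eccentricity, which are allowed in \cite{K22}.

The model for Theorem \ref{main} is a result of Gardiner and Manolaki \cite{GM}. They proved that, for a holomorphic function on the unit disc, the limit of a subsequence of the Taylor polynomials equals the nontangential limit at almost every point of the circle where both exist. This is recovered by taking $\Sigma=\mathbb{S}^{1}$. As they point out, an example of Costakis \cite{Cos} shows that radial limits would not suffice, even in that case.

Next we recall that a harmonic function on the unit ball $\mathbb{B}\subset\mathbb{R}^{d+1}$ belongs to the class $\mathcal{U}_{H}$ if its homogeneous polynomial expansion has the following property: for each compact set $K\subset\mathbb{R}^{d+1}\setminus\mathbb{B}$ with connected complement, every function harmonic near $K$ is the uniform limit on $K$ of a subsequence of the partial sums (see \cite{Man}). Gardiner and Khavinson \cite{GKh}, and then Logunov \cite{Log}, showed that such functions must grow rapidly near each boundary point. Our next result describes their behaviour within individual cones. Its counterpart for universal Taylor series is due to Gardiner \cite{Gar}.

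\begin{corollary}
\label{cor}
If $h\in\mathcal{U}_{H}$, then for almost every $x\in\mathbb{S}^{d}$ we have $h(\Gamma)=\mathbb{R}$ for every open truncated circular cone $\Gamma\subset\mathbb{B}$ with vertex $x$ and axis along $[0,x]$.
\end{corollary}

Indeed, on any closed hemisphere one subsequence of $(S_{n})$ tends to $0$ and another tends to $1$. By Theorem \ref{main}, the limit $h^{\ast}$ exists only on a null set. It remains to apply Carleson's theorem \cite{Car}, transferred from the halfspace to the ball by a Kelvin transform. This says that a harmonic function has a finite nontangential limit at almost every boundary point at which it is bounded on one side in some such cone.

We take our strategy from \cite{GM}. There one passes to a compact set $K$ of positive measure on which all estimates are uniform, and forms the sawtooth region over $K$. The growth allowed by Bernstein's lemma away from $K$ is then played off against geometric convergence in the interior. The outcome is a harmonic measure that charges $K$ and represents both the function and its partial sums. That argument depends on the subharmonicity of $\log|S_{n}-f|$, which is lost in our setting. The following theorem supplies substitutes for the harmonic measure, one for each degree.

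\begin{theorem}
\label{tool}
There is a constant $C_{0}\geq 1$, depending only on $\Sigma$, with the following property. Let $K\subset\Sigma$ be compact with $\sigma(K)>0$, let $\tau>0$ and $\kappa\geq 1$, and let
\begin{equation*}
\omega=\{(x,t):\dist(x,K)<t<\tau\}.
\end{equation*}
Then there are $c,t_{0}>0$ and, for all sufficiently large $n$, probability measures $\mu_{n}$ supported by finite subsets of $K$, such that
\begin{equation}
\left\vert\int T\,d\mu_{n}\right\vert\leq C_{0}\sup_{\omega}|h|+e^{-cn}\Big(\Vert T\Vert+\sup_{t\geq t_{0}}\Vert h(\cdot,t)\Vert\Big)
\label{est}
\end{equation}
whenever $h\in\mathcal{H}$, $T\in\mathcal{P}_{\kappa n}$ and $T-S_{n}$ is orthogonal to $\mathcal{P}_{n}$ in $L^{2}(\sigma)$.
\end{theorem}

Neither the condition $\sigma(K)>0$ nor the exponential term can be omitted. The following examples show this for $\Sigma=\mathbb{S}^{1}$ and $T=S_{n}$, where we write $z=e^{-t}x$.

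\begin{enumerate}
\item[(a)] If $K=\{-1\}$ and $h=\operatorname{Re}(1-z)^{-1}-1/2$, then $|S_{n}(-1)|=1/2$ for all $n$, although $\sup_{\omega}|h|\rightarrow 0$ as $\tau\rightarrow 0$.

\item[(b)] If $K$ is a short arc, $\tau$ is small and $n$ is fixed, then Runge's theorem gives a harmonic polynomial $h$ which is as close as we please to $0$ on $\omega$ and to $1$ near the origin. Then $S_{n}$ is close to $1$ on $\Sigma$.
\end{enumerate}

Besides the strategy of \cite{GM}, the proof of Theorem \ref{tool} uses several classical devices: positive quadrature formulae as in Tchakaloff \cite{Tch}, auxiliary polynomials with prescribed zeros obtained by counting dimensions, a trace argument in the spirit of Landau \cite{Lan}, and duality with a Cauchy problem as in Holmgren's uniqueness theorem.

\section{Proofs of Theorems \ref{fourier} and \ref{main}}

We begin with Theorem \ref{main}. Let $T_{k}$ denote either $S_{n_{k}}$ (in which case we put $\kappa=1$) or the sum over $A_{k}$. Then $T_{k}\in\mathcal{P}_{\kappa n_{k}}$, and $T_{k}-S_{n_{k}}$ is orthogonal to $\mathcal{P}_{n_{k}}$. Also, $T_{k}$ is a sum of $O(n_{k}^{d})$ terms, each of which is bounded by $\Vert H_{\lambda}\Vert$ for some $\lambda\leq\kappa n_{k}$. Hence $\Vert T_{k}\Vert=O(n_{k}^{d}e^{\kappa n_{k}t})$ for every $t>0$, and so
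\begin{equation}
e^{-cn_{k}}\Vert T_{k}\Vert\rightarrow 0\qquad\text{for every }c>0.
\label{subexp}
\end{equation}

We define the cones
\begin{equation*}
\Gamma_{j}(x)=\{(y,t):\dist(y,x)<t<1/j\}\qquad(x\in\Sigma,\ j\in\mathbb{N}).
\end{equation*}
Given rational numbers $s$ and $\alpha>0$, and $j\in\mathbb{N}$, let $K(s,\alpha,j)$ be the set of all $x\in\Sigma$ such that
\begin{equation*}
|h-s|\leq\frac{\alpha}{2C_{0}}\ \text{ on }\Gamma_{j}(x)\qquad\text{and}\qquad T_{k}(x)\geq s+\alpha\ \text{ for all }k\geq j.
\end{equation*}
This set is closed, since each point of $\Gamma_{j}(x)$ lies in $\Gamma_{j}(x^{\prime})$ for all $x^{\prime}$ near $x$.

Suppose that $h^{\ast}(x)$ exists and $\liminf_{k}T_{k}(x)>h^{\ast}(x)$. We can choose $\alpha$ so that $\liminf_{k}T_{k}(x)>h^{\ast}(x)+2\alpha$, and then $s$ so that $|s-h^{\ast}(x)|<\alpha/(4C_{0})$. It follows that $x\in K(s,\alpha,j)$ for all large $j$. To prove the first inequality of the theorem it is therefore enough to show that each of these countably many sets is null.

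If $K=K(s,\alpha,j)$ had positive measure, we could apply Theorem \ref{tool} with $\tau=1/j$ to the functions $h-s$ and $T_{k}-s$. Since $\omega=\bigcup_{x\in K}\Gamma_{j}(x)$ and $\mu_{n_{k}}$ is a probability measure on $K$, this would give
\begin{equation*}
\alpha\leq\int(T_{k}-s)\,d\mu_{n_{k}}\leq\frac{\alpha}{2}+e^{-cn_{k}}\Big(\Vert T_{k}-s\Vert+\sup_{t\geq t_{0}}\Vert h(\cdot,t)-s\Vert\Big)
\end{equation*}
for all large $k$. The supremum is finite because $h\in\mathcal{H}$, so the last term tends to $0$ by (\ref{subexp}). This is a contradiction. The second inequality of the theorem follows on replacing $h$ by $-h$.

To deduce Theorem \ref{fourier} we put
\begin{equation*}
h(x,t)=\sum_{\xi\in\mathbb{Z}^{d}}\widehat{f}(\xi)e^{i\xi\cdot x-|\xi|t}.
\end{equation*}
Then $h\in\mathcal{H}$ and $S_{n}=S_{n}f$. Further, $h$ is the halfspace Poisson integral of the periodic function $f$, so $h^{\ast}=f$ almost everywhere by Fatou's theorem (see Chapters II and VII of \cite{SW}). Thus Theorem \ref{main} applies, and only Theorem \ref{tool} remains to be proved.

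\section{Proof of Theorem \ref{tool}}

From now on $C$ denotes a positive constant that depends only on $\Sigma$ and may change from one occurrence to the next. We write $B(x,r)$ for an open geodesic ball, so that $C^{-1}r^{d}\leq\sigma(B(x,r))\leq Cr^{d}$ when $0<r\leq 2$. Let $G$ be the group of translations of $\mathbb{T}^{d}$, or of rotations of $\mathbb{S}^{d}$. It acts transitively on $\Sigma$ and preserves $\sigma$ and each $\mathcal{P}_{n}$. We need the following standard facts.

First, $\mathcal{P}_{m}\mathcal{P}_{n}\subset\mathcal{P}_{m+n}$, and $C^{-1}n^{d}\leq\dim\mathcal{P}_{n}\leq Cn^{d}$ when $n\geq 1$. If $(p_{j})$ is an orthonormal basis of $\mathcal{P}_{n}$, then $\sum p_{j}^{2}$ does not depend on the basis. It is therefore $G$-invariant, and so
\begin{equation}
\sum_{j}p_{j}(x)^{2}=\dim\mathcal{P}_{n}\qquad(x\in\Sigma).
\label{trace}
\end{equation}

Second, the restriction of $P\in\mathcal{P}_{n}$ to a unit speed geodesic is an exponential sum with frequencies in $[-n,n]$. By Bernstein's inequality its derivative of order $j$ is bounded by $n^{j}\Vert P\Vert$.

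Third, the Laplacian on $\Sigma$ has the form $\Delta_{\Sigma}=X_{1}^{2}+\dots+X_{J}^{2}$, where the $X_{i}$ are the vector fields $\partial/\partial x_{p}$ on the torus, or $x_{p}\,\partial/\partial x_{q}-x_{q}\,\partial/\partial x_{p}$ $(p<q)$ on the sphere. Each $X_{i}$ maps $\mathcal{P}_{n}$ into itself, and Bernstein's inequality along its orbits gives $\Vert X_{i}P\Vert\leq n\Vert P\Vert$ for $P\in\mathcal{P}_{n}$.

Let $a=0$ on the torus and $a=(d-1)/2$ on the sphere, and define
\begin{equation*}
L=a^{2}-\Delta_{\Sigma},\qquad\Lambda=\sqrt{J+a^{2}},\qquad\beta=e\Lambda.
\end{equation*}
Then $L$ acts on $\mathcal{E}_{\lambda}$ as multiplication by $(\lambda+a)^{2}$, and
\begin{equation}
\Vert L^{k}P\Vert\leq(\Lambda n)^{2k}\Vert P\Vert\qquad(P\in\mathcal{P}_{n},\ n\geq 1,\ k\geq 0).
\label{bern}
\end{equation}
With each $\Phi=\sum_{\lambda\leq n}\Phi_{\lambda}\in\mathcal{P}_{n}$, where $\Phi_{\lambda}\in\mathcal{E}_{\lambda}$, we associate the function
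\begin{equation*}
W_{\Phi}(y,t)=\sum_{k=0}^{\infty}\frac{t^{2k+1}}{(2k+1)!}L^{k}\Phi(y)=\sum_{\lambda\leq n}\frac{\sinh((\lambda+a)t)}{\lambda+a}\Phi_{\lambda}(y).
\end{equation*}
(The last quotient is read as $t$ if $\lambda+a=0$.) It satisfies $\partial_{t}^{2}W_{\Phi}=LW_{\Phi}$. The first series shows that, at any point $y$,
\begin{equation}
|L^{k}\Phi(y)|\leq\theta(\beta n)^{2k}\ \ (k\geq 0)\quad\Longrightarrow\quad|W_{\Phi}(y,t)|\leq\theta te^{\beta nt}\ \ (t\geq 0).
\label{W}
\end{equation}
By (\ref{bern}) this always applies with $\theta=\Vert\Phi\Vert$.

The heart of the proof is the construction of a weight $\Phi$ which acts on polynomials almost like a positive measure on $K$, and for which the growth factor in (\ref{W}) is cancelled away from $K$. We write $\delta(x)=\dist(x,K)$.

\begin{proposition}
\label{prop}
Let $K\subset\Sigma$ be compact with $\sigma(K)>0$, and let $\kappa\geq 1$. There are $x_{0}\in K$, $r\in(0,1/2)$ and $b>0$ such that, for all sufficiently large $n$, we can find $\Phi\in\mathcal{P}_{n}$ and a positive measure $\nu$ supported by a finite subset of $K$ with the following properties:
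\begin{enumerate}
\item[(i)] $0\leq\Phi\leq 1$ and $\nu(K)\geq\sigma(B(x_{0},r))/3$;

\item[(ii)] $\left\vert\int T\Phi\,d\sigma-\int T\,d\nu\right\vert\leq e^{-bn}\Vert T\Vert$ for all $T\in\mathcal{P}_{\kappa n}$;

\item[(iii)] $|W_{\Phi}(y,t)|\leq te^{\beta nt-bn}$ if $\dist(y,x_{0})\geq 2r$ and $t\geq 0$;

\item[(iv)] if $\dist(x,x_{0})\leq 3r$ and $\delta(x)\geq 1/n$, then
\begin{equation*}
|W_{\Phi}(y,t)|\leq te^{-n\delta(x)/2}\qquad(\dist(y,x)\leq\delta(x)/3,\ 0\leq t\leq 4\delta(x)).
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be a small number, depending only on $\Sigma$ and $\kappa$, which will be fixed below. We choose a point of density $x_{0}\in K$ of $K$, and then $r\in(0,1/2)$ such that the set $U=B(x_{0},4r)\setminus K$ satisfies
\begin{equation*}
\sigma(U)\leq\varepsilon r^{d}.
\end{equation*}
Let $n$ be large and $m=\lfloor n/3\rfloor$. The weight will be a product $\Phi=Q\Psi$, where $Q\in\mathcal{P}_{2m}$ has many zeros in $U$, and $\Psi\in\mathcal{P}_{m}$ is concentrated near $x_{0}$.

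We first select two finite sets of points. Let $N=\dim\mathcal{P}_{(\kappa+1)n}$. Evaluation of a basis of this space maps $\Sigma$ onto a compact subset of an affine hyperplane of $\mathbb{R}^{N}$, and the $\sigma$-mean of this map lies in the convex hull of its image. By Carath\'{e}odory's theorem there are points $z_{1},\dots,z_{N}\in\Sigma$ and numbers $w_{j}\geq 0$ with sum $1$ such that
\begin{equation}
\int P\,d\sigma=\sum_{j=1}^{N}w_{j}P(z_{j})\qquad(P\in\mathcal{P}_{(\kappa+1)n}).
\label{quad}
\end{equation}
This formula remains valid if each $z_{j}$ is replaced by $gz_{j}$, where $g\in G$. The average of $\#\{j:gz_{j}\in U\}$ with respect to Haar measure on $G$ is $N\sigma(U)$. We may thus arrange that
\begin{equation}
\#\{j:z_{j}\in U\}\leq N\sigma(U)\leq C\kappa^{d}\varepsilon r^{d}n^{d}.
\label{count1}
\end{equation}

Next, consider the compact (possibly empty) set
\begin{equation*}
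F=\{x:\dist(x,x_{0})\leq 3r,\ \delta(x)\geq 1/n\}.
\end{equation*}
By the Vitali covering lemma there are finitely many points $y_{i}\in F$ such that, with $\delta_{i}=\delta(y_{i})$, the balls $B(y_{i},\delta_{i}/6)$ are disjoint and the balls $B(y_{i},\delta_{i}/2)$ cover $F$. Since $\delta_{i}\leq 3r$, the former balls lie in $U$, and so $\sum\delta_{i}^{d}\leq C\varepsilon r^{d}$. We put $\ell_{i}=\lceil(6\beta+4)n\delta_{i}\rceil$. Since $n\delta_{i}\geq 1$,
\begin{equation}
\sum_{i}\ell_{i}^{d}\leq Cn^{d}\sum_{i}\delta_{i}^{d}\leq C\varepsilon r^{d}n^{d}.
\label{count2}
\end{equation}

Let $V$ be the space of those $p\in\mathcal{P}_{m}$ which vanish at every node $z_{j}\in U$, and whose derivatives of order less than $\ell_{i}$ vanish at $y_{i}$ for every $i$. The requirement at $y_{i}$ amounts to at most $\ell_{i}^{d}$ linear conditions. By (\ref{count1}) and (\ref{count2}), the codimension of $V$ in $\mathcal{P}_{m}$ is at most $C\kappa^{d}\varepsilon r^{d}n^{d}$. We take an orthonormal basis $(p_{j})$ of $V$ and define
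\begin{equation*}
Q=\frac{1}{\dim\mathcal{P}_{m}}\sum_{j}p_{j}^{2}.
\end{equation*}
On extending this basis to one of $\mathcal{P}_{m}$ and using (\ref{trace}), we see that $0\leq Q\leq 1$ and
\begin{equation*}
\int(1-Q)\,d\sigma=\frac{\dim\mathcal{P}_{m}-\dim V}{\dim\mathcal{P}_{m}}\leq C\kappa^{d}\varepsilon r^{d}.
\end{equation*}
The constant here does not depend on $\varepsilon$, $r$ or $n$. We can therefore fix $\varepsilon$ at the outset so that
\begin{equation}
\int(1-Q)\,d\sigma\leq\tfrac{1}{2}\sigma(B(x_{0},r)).
\label{Q}
\end{equation}

To define $\Psi$, let
\begin{equation*}
\psi_{z}(x)=\frac{1}{2d}\sum_{p=1}^{d}\big(1+\cos(x_{p}-z_{p})\big)\ \text{ on }\mathbb{T}^{d},\qquad\psi_{z}(x)=\frac{1+x\cdot z}{2}\ \text{ on }\mathbb{S}^{d}.
\end{equation*}
Then $\psi_{z}\in\mathcal{P}_{1}$ and $0\leq\psi_{z}(x)=\psi_{x}(z)\leq 1$, and the value $1$ is attained only when $x=z$. We choose $q\in[e^{-1},1)$ such that $\psi_{z}(x)\leq q$ whenever $\dist(x,z)\geq r$. The integral $I_{m}=\int\psi_{z}^{m}\,d\sigma$ is independent of $z$, and $I_{m}^{1/m}\rightarrow 1$. Hence, with $b=\frac{1}{4}\log(1/q)$,
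\begin{equation}
I_{m}^{-1}q^{m}\leq e^{-bn}\qquad\text{for all large }n.
\label{b}
\end{equation}
The polynomial
\begin{equation*}
\Psi(x)=I_{m}^{-1}\int_{B(x_{0},r)}\psi_{z}(x)^{m}\,d\sigma(z)
\end{equation*}
satisfies $0\leq\Psi\leq 1$ and $\int\Psi\,d\sigma=\sigma(B(x_{0},r))$. Thus $\Phi=Q\Psi$ belongs to $\mathcal{P}_{n}$ and takes values in $[0,1]$, and (\ref{Q}) gives
\begin{equation}
\int\Phi\,d\sigma\geq\int\Psi\,d\sigma-\int(1-Q)\,d\sigma\geq\tfrac{1}{2}\sigma(B(x_{0},r)).
\label{mass}
\end{equation}

We now verify (iii). If $1\leq j\leq m$ is an integer and $P\in\mathcal{P}_{n-j}$, then
\begin{equation*}
X_{i}(\psi_{z}^{j}P)=\psi_{z}^{j-1}\big(jPX_{i}\psi_{z}+\psi_{z}X_{i}P\big).
\end{equation*}
The last factor belongs to $\mathcal{P}_{n-j+1}$, and its norm is at most $j\Vert P\Vert+(n-j)\Vert P\Vert=n\Vert P\Vert$. Hence, if $j\geq 2$, we have $L(\psi_{z}^{j}P)=\psi_{z}^{j-2}\widetilde{P}$, where $\widetilde{P}\in\mathcal{P}_{n-j+2}$ and $\Vert\widetilde{P}\Vert\leq(\Lambda n)^{2}\Vert P\Vert$. We iterate this, starting from $j=m$ and $P=Q\in\mathcal{P}_{n-m}$. For $2k\leq m$ we obtain
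\begin{equation*}
|L^{k}(\psi_{z}^{m}Q)(y)|\leq(\Lambda n)^{2k}q^{m-2k}\leq q^{m}(\beta n)^{2k}\qquad(\dist(y,z)\geq r).
\end{equation*}
For $2k>m$ the same inequalities follow from (\ref{bern}). Integration over $z\in B(x_{0},r)$, together with (\ref{b}), yields
\begin{equation}
|L^{k}\Phi(y)|\leq e^{-bn}(\beta n)^{2k}\qquad(\dist(y,x_{0})\geq 2r,\ k\geq 0).
\label{far}
\end{equation}
Now (iii) follows from (\ref{W}).

Let $\nu$ be the measure that assigns mass $w_{j}\Phi(z_{j})$ to each node $z_{j}$ lying in $K$. Any other node either lies in $U$, and then $\Phi(z_{j})=0$, or lies outside $B(x_{0},4r)$, and then $\Phi(z_{j})\leq e^{-bn}$ by (\ref{far}). Hence (ii) follows on applying (\ref{quad}) to $T\Phi$. The choice $T=1$ and (\ref{mass}) then give (i) for large $n$.

Finally, let $x$, $y$ and $t$ be as in (iv). Then $x\in F$, so $x\in B(y_{i},\delta_{i}/2)$ for some $i$. It follows that
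\begin{equation*}
\delta(x)\leq\tfrac{3}{2}\delta_{i},\qquad\dist(y,y_{i})\leq\delta_{i},\qquad t\leq 6\delta_{i}.
\end{equation*}
Let $k\geq 0$ and $j=\ell_{i}-2k$. If $j\geq 1$, then all derivatives of $L^{k}\Phi$ of order less than $j$ vanish at $y_{i}$. We apply Taylor's theorem along a shortest geodesic from $y_{i}$ to $y$, and use Bernstein's inequality and (\ref{bern}), to see that
\begin{equation*}
|L^{k}\Phi(y)|\leq(\Lambda n)^{2k}\frac{(n\delta_{i})^{j}}{j!}\leq(\Lambda n)^{2k}e^{-j}e^{en\delta_{i}}=e^{en\delta_{i}-\ell_{i}}(\beta n)^{2k}.
\end{equation*}
If $j\leq 0$, the resulting bound is immediate from (\ref{bern}). Thus, by (\ref{W}) and the choice of $\ell_{i}$,
\begin{equation*}
|W_{\Phi}(y,t)|\leq t\exp\big((6\beta+e)n\delta_{i}-\ell_{i}\big)\leq te^{-n\delta_{i}}\leq te^{-n\delta(x)/2},
\end{equation*}
and (iv) is proved.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{tool}]
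Let $x_{0}$, $r$ and $b$ be given by Proposition \ref{prop}, and put
\begin{equation*}
\rho=\min\{r,\ \tau/2,\ b/(4\beta)\},\qquad t_{0}=\rho/2.
\end{equation*}
For large $n\geq 4/\rho$ we take $\Phi$ and $\nu$ as in that proposition, write $W=W_{\Phi}$, and define $\mu_{n}=\nu/\nu(K)$. None of these choices depends on $h$ or $T$. Let
\begin{equation*}
M_{1}=\sup_{\omega}|h|,\qquad M_{2}=\sup_{t\geq t_{0}}\Vert h(\cdot,t)\Vert.
\end{equation*}
We may assume that $M_{1}<\infty$.

The function $v=e^{-at}h=\sum H_{\lambda}e^{-(\lambda+a)t}$ satisfies the same equation $\partial_{t}^{2}v=Lv$ as $W$. Hence the vector field $v\grad W-W\grad v$ has zero divergence on $\Sigma\times(0,\infty)$, with the product metric. By the orthogonality of the spaces $\mathcal{E}_{\lambda}$ and the identity $\cosh+\sinh=\exp$, its flux through any level $\Sigma\times\{t\}$ is
\begin{equation*}
\int_{\Sigma}(v\,\partial_{t}W-W\partial_{t}v)\,d\sigma=\sum_{\lambda\leq n}\int H_{\lambda}\Phi_{\lambda}\,d\sigma=\int S_{n}\Phi\,d\sigma=\int T\Phi\,d\sigma.
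\end{equation*}
We will compute this flux instead through the graph of the positive Lipschitz function
\begin{equation*}
\gamma(x)=\min\{\rho,\ n^{-1}+2\delta(x)\}\qquad(x\in\Sigma).
\end{equation*}
Since $|\grad\gamma|\leq 2$ almost everywhere, the divergence theorem, applied to the region $\{\gamma(x)<t<2\rho\}$, shows that
\begin{equation*}
\left\vert\int T\Phi\,d\sigma\right\vert\leq C\int_{\Sigma}\big(|v||\grad W|+|W||\grad v|\big)(x,\gamma(x))\,d\sigma(x).
\end{equation*}

Let $D(x)$ be the closed ball in $\Sigma\times(0,\infty)$ of centre $(x,\gamma(x))$ and radius $\gamma(x)/10$. Both $e^{at}v$ and $e^{at}W$ are ordinary harmonic functions: of $(x,t)$ in the case of the torus, and of $e^{-t}x$ in the case of the sphere. The interior gradient estimate for harmonic functions, and the inequality $|v|\leq|h|$, therefore give
\begin{equation}
\left\vert\int T\Phi\,d\sigma\right\vert\leq C\int_{\Sigma}\Theta(x)\sup_{D(x)}|h|\,d\sigma(x),\quad\text{where}\quad\Theta(x)=\frac{\sup_{D(x)}|W|}{\gamma(x)}.
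\label{flux}
\end{equation}

If $\gamma(x)<\rho$, then $\delta(x)<\gamma(x)/2$, and so each point $(y,t)\in D(x)$ satisfies
\begin{equation*}
\delta(y)<\tfrac{6}{10}\gamma(x)<t\leq\tfrac{11}{10}\gamma(x)<\tau.
\end{equation*}
Thus $D(x)\subset\omega$ and $\sup_{D(x)}|h|\leq M_{1}$. If $\gamma(x)=\rho$, then $\sup_{D(x)}|h|\leq M_{2}$ and $\delta(x)\geq\rho/4\geq 1/n$. We now estimate $\Theta(x)$ in three cases.

\begin{enumerate}
\item[(a)] Suppose that $\dist(x,x_{0})>3r$. On $D(x)$ we have $\dist(y,x_{0})\geq 2r$ and $\beta t\leq 2\beta\rho\leq b/2$. Hence $\Theta(x)\leq 2e^{-bn/2}$, by part (iii) of Proposition \ref{prop}.

\item[(b)] Suppose that $\dist(x,x_{0})\leq 3r$ and $\delta(x)<1/n$. Then $\gamma(x)<\rho$, and $t\leq 4/n$ on $D(x)$. Hence $\Theta(x)\leq 2e^{4\beta}$, by (\ref{W}) with $\theta=1$.

\item[(c)] Suppose that $\dist(x,x_{0})\leq 3r$ and $\delta(x)\geq 1/n$. Then $\gamma(x)\leq 3\delta(x)$, so part (iv) of Proposition \ref{prop} applies throughout $D(x)$. Hence $\Theta(x)\leq 2e^{-n\delta(x)/2}$. This is at most $2$, and is at most $2e^{-n\rho/8}$ if $\gamma(x)=\rho$.
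\end{enumerate}

Let $c=\frac{1}{2}\min\{b/2,\rho/8\}$. Cases (b) and (c) arise only on a set of measure at most $Cr^{d}$, so (\ref{flux}) yields
\begin{equation*}
\left\vert\int T\Phi\,d\sigma\right\vert\leq Cr^{d}M_{1}+Ce^{-2cn}(M_{1}+M_{2}).
\end{equation*}
By parts (i) and (ii) of Proposition \ref{prop},
\begin{equation*}
\left\vert\int T\,d\mu_{n}\right\vert\leq CM_{1}+Cr^{-d}e^{-2cn}\big(M_{1}+M_{2}+\Vert T\Vert\big).
\end{equation*}
When $n$ is so large that $Cr^{-d}e^{-cn}\leq 1$, we arrive at (\ref{est}) with $C_{0}=C+1$, a constant that depends only on $\Sigma$.
\end{proof}

\end{document}
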